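\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}

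\title[A converse to Liouville's theorem]{A converse to Liouville's theorem for classical solutions of Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which Hamiltonian systems can be solved in closed form. Consider a real algebraic Hamiltonian system, in any number of degrees of freedom, with an exact symplectic form and a compact regular energy level. We prove that if its generic solution is classical in the sense of Umemura, then the system is completely integrable: almost every nearby trajectory has action-angle coordinates. If the generic solution is Liouvillian, or more generally built from quadratures and abelian functions, the invariant tori are cut out by rational first integrals. As an application, the generic motion of a heavy rigid body is classical exactly in the cases of Euler, Lagrange and Kovalevskaya. We also show that exactness and compactness are needed, and that the theorem fails if solutions of arbitrary order one equations are counted as known functions.
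\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is Hamilton's equations:
\begin{align*}
\begin{cases}
q_i'=\partial H/\partial p_i\\
p_i'=-\partial H/\partial q_i
\end{cases}
\qquad 1\leq i\leq n
\tag{$\dagger$}\label{ham}
\end{align*}
where $H$ is real and algebraic. More generally, we take a smooth real algebraic variety $X$ of dimension $2n$, a symplectic form $\omega$ and a regular function $H$. We call $\omega$ \emph{exact} if it is the differential of a rational one-form, which may have real poles. Cotangent bundles and coadjoint orbits of algebraic groups are examples.

There are two traditional senses in which such a system can be solved. It may be \emph{integrable}, with enough first integrals to confine the motion to isotropic tori. Or its generic solution may have a \emph{closed form}. Following Umemura \cite{Um}, a function is \emph{classical} if it is obtained by finitely many algebraic operations, quadratures, solutions of linear differential equations and substitutions in abelian functions. We call it \emph{solvable} if only linear equations of order one are used. Elementary and Liouvillian functions are solvable.

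Liouville's theorem leads from integrability to formulas, which involve the inversion of integrals. The theorems of Bruns, Poincar\'e, Ziglin \cite{Zi} and Morales-Ruiz and Ramis \cite{MR} rule out first integrals, and they are often read as ruling out formulas as well. That reading requires a converse to Liouville's theorem, and without further hypotheses the converse is false (Examples \ref{ex: torus} and \ref{ex: erf}).

For a model theorist, a solution is classical when its type is \emph{analysable in the constants}, meaning that it is built in finitely many steps, each internal to the constants. Eagles and Jimenez \cite{EJ} described the case of one step:

\begin{theorem*}[Eagles--Jimenez]
The generic type of a rational vector field $v$ on $\C^k$ is almost internal to the constants exactly when there are $k$ algebraically independent rational functions $g$, each satisfying $v(g)=1$ or $v(g)\in\C g$.
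\end{theorem*}

They deduce a criterion for orthogonality to the constants, which shows that a solution is not classical by excluding the first step of an analysis. Jaoui \cite{Ja} had earlier excluded that step using real dynamics, under a weak mixing hypothesis. A different approach, due to Casale \cite{Ca}, finds obstructions to solvability in the variational equations along a known particular solution. To our knowledge, none of these methods produces first integrals from a closed form.

To do so we must control every step of the analysis. Here is an outline. Fix generic values of all the rational first integrals, obtaining a variety $Z$. The Liouville measure induces a finite invariant measure on $Z(\R)$, and we show that it forces each Galois group in the analysis to have a compact real form. In particular the additive steps, such as $v(g)=1$, disappear. We can then determine all exact two-forms on $Z$ that are preserved by the flow. Hodge theory shows that the commutative steps contribute nothing to them, and the semisimple steps contribute only Kirillov forms of flat bundles. In the solvable case $Z$ is therefore isotropic. In general the flat bundles have virtually solvable monodromy, and its invariants supply the missing first integrals.

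We say that the system is \emph{integrable at} $x\in X(\R)$ if an invariant neighbourhood of $x$ has analytic coordinates $(I,\theta,p,q)$, with $\theta$ ranging over a torus, in which $\omega=dI\wedge d\theta+dp\wedge dq$ and $H$ depends only on $I$. The motion is then quasi-periodic on isotropic tori, and $(I,p)$ are $n$ first integrals in involution. Our main result is:

\begin{theorem*}
Assume that $\omega$ is exact, and let $U\subset X(\R)$ be a non-empty, open, relatively compact semialgebraic set invariant under the flow.
\begin{itemize}
\item If the generic solution is classical, the system is integrable at almost every point of $U$.
\item If the generic solution is solvable, then moreover the generic common level of the rational first integrals is isotropic. In particular there are at least $n$ algebraically independent rational first integrals.
\end{itemize}
\end{theorem*}

Such a set $U$ exists whenever a regular energy level has a compact component. The theorem therefore covers algebraic potentials with a well, and natural systems on compact real algebraic configuration spaces. It requires no particular solution, no small parameter and no hyperbolicity. Even in the non-solvable case, we usually get something rational:

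\begin{corollary*}
Assume in addition that $n\geq2$ and that $\omega$ has a smooth primitive on $U$, as is the case for \eqref{ham}. If the generic solution is classical, there is a rational first integral independent of $H$.
\end{corollary*}

For these systems, any proof that there is no additional algebraic or meromorphic first integral is thus a proof that there is no closed form.

Two ideas in the proof are borrowed from ergodic theory. Compactness comes from Poincar\'e recurrence, as in Dani's proof of the Borel density theorem \cite{Da}. To pass to a Galois closure we use Furstenberg's relatively independent joinings \cite{Fu}.

The article is organized as follows. Section \ref{sec: prelim} collects what we need from model theory and mechanics. Section \ref{sec: main} proves the theorem: Subsections \ref{subsec: wo} and \ref{subsec: forms} treat systems without first integrals, and Subsection \ref{subsec: nwo} returns to Hamiltonian systems. Section \ref{sec: app} proves the corollary and applies it to the heavy rigid body. Section \ref{sec: gen} shows that several natural generalizations are false.

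\section{Preliminaries}\label{sec: prelim}

\subsection{Model theory}

Fix a saturated differentially closed field $\calU$ whose field of constants $\calC$ contains $\C$ as a small subfield. We refer to \cite[Chapter 7]{Pi} for internality and to \cite[Chapter VI]{Ko} for strongly normal extensions.

A \emph{system} is an irreducible complex variety $Z$ with a rational vector field, always denoted $v$. It makes $\C(Z)$ a differential field, and a \emph{generic solution} is a realization of the corresponding type over $\C$. We say that $Z$ has \emph{no first integrals} if the constant field of $\C(Z)$ is $\C$, or equivalently if this type is weakly orthogonal to $\calC$. A system is \emph{real} if $Z$ and $v$ are defined over $\R$.

\begin{definition}
A tuple from $\calU$ is \emph{classical} if it lies in a finite tower of differential fields starting from $\calC$, each step being finite or strongly normal. It is \emph{solvable} if the strongly normal steps can be chosen with solvable Galois groups.
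\end{definition}

Both notions are preserved by automorphisms of $\calU$ and by concatenating tuples. The type of a classical tuple over any base is analysable in $\calC$, see \cite[Appendix]{NP}. By the Galois correspondence, if a strongly normal extension is generated by solvable elements, the identity component of its Galois group is solvable.

\begin{definition}
An \emph{analysis} of $Z$ is a chain of differential fields
\[\C=K_0\subset L_1\subset K_1\subset\cdots\subset L_m\subset K_m=\C(Z)\]
where $L_j$ is generated over $K_{j-1}$ by a tuple of $\calC$-internal type, and $K_j$ is the algebraic closure of $L_j$ in $\C(Z)$. It is \emph{principal} if each $L_j/K_{j-1}$ is strongly normal, and \emph{real} if all the fields are stable under complex conjugation.
\end{definition}

\begin{lemma}\label{lem: analysis}
A real system with classical generic solution has a real analysis.
\end{lemma}

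\begin{proof}
Let $L_j$ consist of all elements of $\C(Z)$ whose type over $K_{j-1}$ is $\calC$-internal. This choice is canonical, hence stable under conjugation. If $K_{j-1}\neq\C(Z)$, then $L_j$ is transcendental over $K_{j-1}$, by analysability and \cite[Chapter 7, Corollary 4.6]{Pi}. So the chain reaches $\C(Z)$.
\end{proof}

We remove first integrals as follows. Let $X$ be a real system, and $k\subset\R$ a finitely generated field over which $X$ and all other data under discussion are defined. Write the constant field of $k(X)$ as $k(B)$, with associated map $f:X\dashrightarrow B$. If $c\in B(\R)$ is generic over $k$, we call the closure $Z$ of $f^{-1}(c)$ a \emph{generic real fibre}. It is a base change of the generic fibre of $f$, so it is irreducible and has no first integrals. A generic solution of $Z$ is generic in $X$ over $k$. It is therefore classical, or solvable, if the generic solution of $X$ is.

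\begin{lemma}\label{lem: kolchin}
Let $K_{j-1}\subset L_j$ be a step in a real analysis of a system with no first integrals and with Zariski dense real points. There are a smooth real model $Y$ of $K_{j-1}$, real algebraic groups $G'\subset G$ and a real principal $G$-bundle $Q\to Y$ such that:
\begin{enumerate}[(a)]
\item $W=Q/G'$ is a real model of $L_j$, and $v$ is regular on $W$ and $Y$,
\item no proper invariant subvariety of $W$ dominates $Y$,
\item the group $G_y=\operatorname{Aut}_G(Q_y)$ acts faithfully on the fibre $W_y$, and its identity component acts transitively.
\end{enumerate}
If $L_j/K_{j-1}$ is strongly normal we may take $Q=W$, with $G$ its Galois group.
\end{lemma}

\begin{proof}
Take real models $W\dashrightarrow Y$ of the two fields. For large $N$, any $N$ independent realizations of the internal type form a fundamental system of solutions. Let $Q$ be a generic real fibre of the $N$-th fibre power of $W$ over $Y$. Then $\C(Q)$ is generated over $K_{j-1}$ by a fundamental system and has no new constants, so it is strongly normal.

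By Kolchin's theory, $\C(Q)$ is the function field of a torsor under its Galois group $G$, this torsor has no proper invariant subvarieties over $K_{j-1}$, and $L_j$ is the fixed field of a subgroup $G'$. These objects are canonically attached to the extension, so they descend to $\R$. Shrinking $Y$ gives (a) and (b). In (c), the action is faithful because $\C(Q)$ is generated by conjugates of $L_j$, and the identity component is transitive because $W_y$ is irreducible.
\end{proof}

\subsection{Conservative systems}

A measure on the real points of a variety has \emph{semialgebraic density} if it is of the form $h|\eta|$, with $\eta$ a rational form of top degree and $h$ a semialgebraic function. This is a birational notion, and it is preserved by direct image under generically finite maps.

\begin{definition}
A \emph{conservative system} is a real system $X$ with a finite non-zero measure $\mu$ of semialgebraic density, such that $\supp\mu$ is compact, $v$ is regular along $\supp\mu$, and the flow $\phi_t$ of $v$ preserves $\mu$.
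\end{definition}

Disintegrate $\mu$ along $f:X\dashrightarrow B$. Almost every $c$ is generic over $k$, and almost every conditional measure is finite, invariant and of semialgebraic density. Hence:

\begin{fact}\label{fact: fibre}
In a conservative system, almost every point lies in the support of a measure that makes a generic real fibre into a conservative system.
\end{fact}

Let $\pi:X\dashrightarrow Y$ be a dominant real map compatible with the vector fields. For almost every $x$, the curve $t\mapsto\pi(\phi_tx)$ extends to an analytic curve $x_Y(t)$ in a projective closure of $Y$. It agrees with the trajectory of $\pi(x)$ as long as the latter is defined. Consequently $\pi_*\mu$ is invariant under the local flow on $Y(\R)$, wherever $v$ is regular.

Finally, we will recognize integrability through the theorem of Nekhoroshev and Mishchenko--Fomenko, see \cite{Fa}. It says that a Hamiltonian system is integrable at each point of an open set fibred by compact connected isotropic invariant manifolds, provided that the functions constant on the fibres are closed under the Poisson bracket.

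\begin{lemma}\label{lem: MF}
Let $V$ be a connected invariant open subset of a real analytic Hamiltonian system. Let $F$ be a proper analytic map from $V$ to an open subset of $\R^l$, whose components are first integrals. If $\ker dF$ is generically isotropic, the system is integrable at almost every point of $V$.
\end{lemma}

\begin{proof}
Add Poisson brackets of components to $F$ until its generic rank $r$ stops growing. The hypotheses are preserved, and the brackets are now locally constant on the fibres wherever the rank is $r$. The image of the locus of smaller rank has dimension less than $r$, so the fibre through almost every point avoids that locus. By properness, near each component of such a fibre $F$ defines a fibration to which the quoted theorem applies.
\end{proof}

\section{From classical solutions to first integrals}\label{sec: main}

\subsection{Weakly orthogonal case}\label{subsec: wo}

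We start with a single internal step.

\begin{lemma}\label{lem: step}
Let $W\to Y$ be as in Lemma \ref{lem: kolchin}. Let $\nu$ be a finite measure on $W(\R)$, of semialgebraic density and invariant under the local flow. After shrinking $Y$:
\begin{enumerate}[(a)]
\item $G_y(\R)$ is compact for each $y$ in the image of $\supp\nu$,
\item the map $\supp\nu\to Y(\R)$ is proper,
\item the image of $\nu$ on $Y(\R)$ has semialgebraic density.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\nu\neq0$. Off a nowhere dense semialgebraic set, $\nu$ is locally $|\eta|$ for an invariant top form $\eta$ with algebraic coefficient. The constant field of $\C(W)^{\mathrm{alg}}$ is $\C$, so the invariant top forms over this field make up a single complex line. The absolute Galois group of $\C(W)$ acts on the line through a character of finite order $e$. We obtain an invariant rational $e$-canonical form $\Omega$ with
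\[\nu=h\,|\Omega|^{1/e},\]
where $h$ is locally constant off a nowhere dense semialgebraic set. The divisor of $\Omega$ is invariant, and so is the Zariski closure of the set where $h$ jumps. By Lemma \ref{lem: kolchin}(b), both are empty after shrinking $Y$.

So $\Omega$ induces a nowhere vanishing form $\Omega_y$ on each $W_y$. For $g$ in the identity component of $G_y$, the ratio $g^*\Omega_y/\Omega_y$ is a unit on a product of irreducible varieties, and equals $1$ at $g=1$. By Rosenlicht's lemma on units \cite{Ro}, it depends only on $g$.

Fix $y_0$ in the image of $\supp\nu$. The scheme of $G$-isomorphisms $Q_{y_0}\to Q_y$ is smooth over $Y$ and has a real point above $y_0$, hence a local Nash section. Over a small ball $D$ around $y_0$, this identifies $W(\R)$ with $D\times W_{y_0}(\R)$ and $G_y$ with $G_{y_0}$. The support of $\nu$ becomes a finite union of sets $D\times O$, where $O$ is a component of $W_{y_0}(\R)$, and so an orbit of $G_{y_0}(\R)^\circ$. This group multiplies the measure $|\Omega_y|^{1/e}$ on $O$ by scalars. For almost all $y$ the measure is finite, so the scalars are $1$. By continuity and uniqueness of invariant measures on a homogeneous space,
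\begin{equation}\label{eq: product}
\nu|_{D\times O}=a(y)\,dy\otimes m_O,
\end{equation}
where $m_O$ is an invariant probability measure. Evaluating at one point of $O$ shows that $a$ is a Nash function.

Suppose that $G_{y_0}(\R)$ is not compact. Then the real points of its affine part are not compact either, so it contains a real algebraic subgroup $\mathbb{G}_a$ or a split $\mathbb{G}_m$. Orbits of this subgroup are locally closed, so under the associated real flow every recurrent point is fixed. By Poincar\'e recurrence for $m_O$, the subgroup fixes $O$ pointwise. As $O$ is Zariski dense in $W_{y_0}$, this contradicts faithfulness.

This proves (a), and (b) follows since each $O$ is compact. By \eqref{eq: product}, the image of $\nu$ has an analytic and algebraic density on each component of $Y(\R)$, which gives (c).
\end{proof}

\begin{theorem}\label{theo: compact}
Let $(Z,\mu)$ be a conservative system with no first integrals, equipped with a real analysis. Put $M=\supp\mu$.
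\begin{enumerate}[(a)]
\item The image $\mu_j$ of $\mu$ on a real model of $K_j$ has semialgebraic density.
\item If the analysis is principal, its Galois groups are connected real algebraic groups with compact real points.
\item Every trajectory in $M$ is Zariski dense in $Z$, and $M$ is a compact open submanifold of the smooth real locus of $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{lem: step}(c) by descending induction on $j$. Lemma \ref{lem: step} therefore applies at every step. In a principal step, $G$ is connected because $K_{j-1}$ is algebraically closed in $L_j$, and $G_y\simeq G$ over $\R$ whenever $Q_y$ has a real point. This gives (b).

For (c), we prove the following by ascending induction.
\begin{itemize}
\item[$(\ast_j)$] For every real model $Y$ of $K_j$ and $\epsilon>0$, there is a compact set $C\subset Y(\R)$ such that, for almost every $x\in M$, we have $x_Y(t)\in C$ for some $|t|<\epsilon$.
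\end{itemize}
Note that $(\ast_j)$ implies that the trajectory of any $y\in\supp\mu_j$ at which $v$ is regular is Zariski dense. Indeed, suppose its closure $\Sigma$ is proper, and apply $(\ast_j)$ to $Y\setminus\Sigma$ with $\epsilon$ small. We find points $y_i\to y$ and times $|t_i|<\epsilon$ with $\phi_{t_i}y_i\in C$. A subsequence converges to a point of $C\cap\Sigma$, which is absurd.

The statement $(\ast_0)$ is trivial. Assume $(\ast_{j-1})$, let $W\to Y$ be the $j$-th step, shrunk as in Lemma \ref{lem: step}, and let $\nu$ be the image of $\mu$ on $W$. Take $C\subset Y(\R)$ as in $(\ast_{j-1})$. The part $C'$ of $\supp\nu$ above $C$ is compact. Almost every curve $x_W(t)$ lies in $\supp\nu$ for almost all $t$, so by properness it meets $C'$ at a time $|t|<\epsilon$.

The trajectory of a point of $C'$ projects to a Zariski dense trajectory in $Y$. It is thus Zariski dense in $W$, by Lemma \ref{lem: kolchin}(b). Given a dense open $W'\subset W$, each point of $C'$ therefore has a compact neighbourhood that flows into $W'(\R)$ in time less than $\epsilon$. Finitely many of these neighbourhoods cover $C'$. So almost every $x_W(t)$ meets a fixed compact subset of $W'(\R)$ within time $2\epsilon$. Any model of $K_j$ has an open subset that is finite over some such $W'$, and $(\ast_j)$ follows.

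Hence all trajectories in $M$ are Zariski dense. The singular locus of $Z$ and the boundary of $M$ in the smooth real locus are preserved by the flow and are not Zariski dense, so they do not meet $M$.
\end{proof}

\begin{remark}\label{rem: regular}
By the same argument, any rational tensor or foliation invariant under $v$ is regular and of constant rank along $M$, since the locus where this fails is preserved by the flow.
\end{remark}

We now build a Galois closure which is still conservative.

\begin{proposition}\label{prop: closure}
Let $(Z,\mu)$ be a conservative system with no first integrals and classical generic solution, and suppose that $M=\supp\mu$ is connected. There is a real invariant subvariety $P$ of a power $Z^l$ such that:
\begin{enumerate}[(a)]
\item $P$ has no first integrals, and is conservative for a measure with connected support $M_P\subset M^l$,
\item $P$ has a real principal analysis,
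\item the first projection $\pr:M_P\to M$ is a surjective submersion,
\item $\pi_1(M_P)$ is virtually polycyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a real analysis of $Z$, with models $Z_j$ of the fields $K_j$ and $Z_m=Z$. Choose $N$ such that, at each step, $N$ independent realizations of the internal type form a fundamental system. Consider families $(z_s)$ indexed by the words $s$ of length at most $m$ in $N$ letters, where $z_s\in Z_{|s|}$ and each $z_{si}$ lies above $z_s$. The generic fibres of $Z_j\dashrightarrow Z_{j-1}$ are geometrically irreducible, so the generic such families form an irreducible variety. Let $T$ be its closure in $Z^l$, where $l=N^m$.

Choose the $z_{si}$ independently given $z_s$, according to the conditional measures of $\mu_j$ over $\mu_{j-1}$. This defines a measure on $T(\R)\cap M^l$. It is invariant, being an iterated relatively independent joining over factors of the flow, and it has semialgebraic density by Theorem \ref{theo: compact}(a). So $T$ is conservative. Let $P$ be a conservative generic real fibre of $T$, given by Fact \ref{fact: fibre}.

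Let $K'_j$ be the algebraic closure in $\C(P)$ of the field generated by the $z_s$ with $|s|=j$. Let $L'_j$ be generated over $K'_{j-1}$ by the corresponding copies of $L_j$. A generic solution of $P$ is generic in $T$ over the field of definition, so these copies fall into groups of $N$ that are fundamental systems. As there are no new constants, $L'_j/K'_{j-1}$ is strongly normal. This proves (b).

Theorem \ref{theo: compact} now applies to $P$. Restricting the measure to one component of its support gives (a). The projection $P\to Z$ is dominant because trajectories in $M$ are Zariski dense, so (c) follows from Remark \ref{rem: regular}.

For (d), consider the foliation of $P$ by the levels of $K'_j$. It is regular along $M_P$. The real leaf through a general point is a component of a real algebraic subset of $M_P$, so it is compact. It has no holonomy, since elements of $K'_j$ give transverse coordinates at that point. The flow permutes the leaves and carries each point to a general one, so every leaf has these properties. By Reeb stability the leaves are the fibres of a bundle $M_P\to M_j$, and we obtain bundles $M_j\to M_{j-1}$ with compact connected fibres.

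The real Lie algebra of the $j$-th Galois group acts on $K'_j$ by derivations commuting with $v$. By Remark \ref{rem: regular}, they give a frame on each fibre of $M_j\to M_{j-1}$. The fibre is thus a quotient of the corresponding simply connected Lie group by a discrete subgroup $\Lambda$. By Theorem \ref{theo: compact}(b), that Lie group is the product of a compact group and a vector group. So $\Lambda$ has a finite normal subgroup with finitely generated abelian quotient, and the homotopy exact sequences give (d).
\end{proof}

\subsection{Invariant forms}\label{subsec: forms}

In this subsection, $P$ is a conservative system with no first integrals and with a real principal analysis $(K_j,L_j)$. For a differential field $K$ in this chain, let $\calA^q(K)$ be the space of rational $q$-forms $\eta$ with $\calL_v\eta=0$. It is finite dimensional over $\C$, as there are no new constants, and $\calA^\bullet(K)$ is closed under $d$.

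At the $j$-th step we have a principal $G$-bundle $W\to Y$ with $G$ connected and $G(\R)$ compact. It follows that linear representations of $G$ are completely reducible, that the derived group $G^{\mathrm{der}}$ is semisimple, and that $S=G/G^{\mathrm{der}}$ is a semiabelian variety. We identify $\frg=\operatorname{Lie}G$ with the vertical vector fields generating the action. They commute with $v$. A form is \emph{horizontal} if its contractions with all $\xi\in\frg$ vanish.

\begin{lemma}\label{lem: basic}
We have $\calA^q(K_j)=\calA^q(L_j)$, and every horizontal element of this space belongs to $\calA^q(K_{j-1})$.
\end{lemma}

\begin{proof}
Call a differential module \emph{unipotent} if it has a basis $(e_i)$ such that each $\calL_ve_i$ is a combination of the earlier $e_{i'}$. The module of one-forms of each field in the chain is unipotent. Indeed, complete such a basis for $K_{j-1}$ by forms dual to a basis of $\frg$. As $[v,\frg]=0$, the Lie derivatives of the new forms are horizontal. Exterior powers of these modules are unipotent too.

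Let $V$ be a unipotent module over $K$, and $K'/K$ a finite Galois or strongly normal extension with constant field $\C$. The last non-zero coordinate of an invariant element of $K'\otimes V$ is a constant. So the Galois group acts unipotently on the space of invariant elements. If its representations are completely reducible, it acts trivially, and these elements lie in $V$. Apply this to the Galois closure of $K_j/L_j$, and then to $L_j/K_{j-1}$.
\end{proof}

Call a closed rational one-form \emph{antiholomorphic} if, on a dense Zariski open set, it is cohomologous to the complex conjugate of a holomorphic one-form on a smooth projective model. We will use two standard facts.

\begin{fact}\label{fact: descent}
If the pullback of a rational form under a dominant map is exact, or antiholomorphic, then so is the form itself.
\end{fact}

To see this, restrict to a general multisection and take the trace. The second fact is the description of the mixed Hodge structure \cite{De} of a semiabelian variety.

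\begin{fact}\label{fact: hodge}
Let $\overline S$ be a smooth compactification of a semiabelian variety $S$. Then $H^2(S,\C)=\bigwedge^2H^1(S,\C)$ and
\[H^1(S,\C)=F^1\oplus H^{0,1}(\overline S),\]
where the Hodge subspace $F^1$ is identified with the translation invariant holomorphic one-forms.
\end{fact}

\begin{lemma}\label{lem: anti}
A closed antiholomorphic form $\beta\in\calA^1(K_j)$ is zero.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. By Lemma \ref{lem: basic}, $\beta$ is a form on $W$. For $\xi\in\frg$ the function $\beta(\xi)$ is a first integral, hence constant. So the restriction of $\beta$ to a general fibre is a closed invariant form on $G$, and comes from a translation invariant form on $S$. This form is antiholomorphic by Fact \ref{fact: descent}, hence zero by Fact \ref{fact: hodge}. Thus $\beta$ is horizontal, and lies in $\calA^1(K_{j-1})$. It is antiholomorphic there by Fact \ref{fact: descent}, and induction applies.
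\end{proof}

The next lemma is where exactness enters.

\begin{lemma}\label{lem: fixed}
An exact $G$-invariant form $\sigma\in\calA^2(L_j)$ belongs to $\calA^2(K_{j-1})$.
\end{lemma}

\begin{proof}
For $\xi,\xi'\in\frg$, the function $\sigma(\xi',\xi)$ is constant and the form $\iota_{\xi'}\sigma$ is closed. Hence
\[\iota_{[\xi,\xi']}\sigma=\calL_\xi\iota_{\xi'}\sigma=d\big(\sigma(\xi',\xi)\big)=0.\]
So $\sigma$ descends to the principal $S$-bundle $W/G^{\mathrm{der}}$, where it is still exact. Over some $Y'$ generically finite over $Y$, this bundle becomes $Y'\times S$. After shrinking $Y'$, we can write
\[\sigma=\sigma'+\sum_a\beta_a\wedge\gamma_a+\sum_{a<b}c_{ab}\,\gamma_a\wedge\gamma_b,\]
where $(\gamma_a)$ is a basis of $F^1$, the $c_{ab}$ are constants, and $\sigma',\beta_a$ are closed regular forms on $Y'$.

The class of $\sigma$ in $H^2(Y'\times S,\C)$ vanishes on a dense open set, so it is a complex linear combination of classes of divisors. It is therefore the restriction of a class of type $(1,1)$ on a smooth compactification $\overline{Y'}\times\overline S$. We compare K\"unneth components.

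The component in $H^2(S,\C)$ lies in $F^2$. It is also of type $(1,1)$ in the pure Hodge structure that is the image of $H^2(\overline S,\C)$. So it vanishes, and all $c_{ab}$ are zero. Each $\beta_a$ is now a contraction of $\sigma$ with an element of $\frg$ and is horizontal, so it belongs to $\calA^1(K_{j-1})$ by Lemma \ref{lem: basic}.

The mixed component satisfies
\[\sum_a[\beta_a]\otimes[\gamma_a]\in
\big(H^{0,1}(\overline{Y'})\otimes H^{1,0}(\overline S)\big)\oplus
\big(H^{1,0}(\overline{Y'})\otimes H^{0,1}(\overline S)\big).\]
Projecting the second factor onto $F^1$ along $H^{0,1}(\overline S)$, we see that every $\beta_a$ is antiholomorphic. By Fact \ref{fact: descent} and Lemma \ref{lem: anti}, every $\beta_a$ is zero. So $\sigma$ is horizontal, and Lemma \ref{lem: basic} concludes.
\end{proof}

We can now describe all exact invariant two-forms.

\begin{theorem}\label{theo: forms}
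There are a compact semisimple real Lie algebra $\frk$, possibly zero, and a real rational $\frk$-valued one-form $\Theta$ on $P$, invariant under $v$, such that:
\begin{enumerate}[(a)]
\item $d\Theta+\frac12[\Theta,\Theta]=0$, and $\Theta$ is generically surjective,
\item every real exact two-form $\sigma$ on $P$ with $\calL_v\sigma=0$ equals $d\langle\lambda,\Theta\rangle$ for some $\lambda\in\frk^*$.
\end{enumerate}
If the Galois groups of the analysis are solvable, then $\frk=0$.
\end{theorem}

\begin{proof}
Assume that $\frk$ and $\Theta$ have been found for $K_{j-1}$. By Lemma \ref{lem: basic} and Fact \ref{fact: descent}, it is enough to treat $L_j$. Split the complex $\calA^\bullet(L_j)$ into its $G$-fixed part and the sum $\calA^\bullet_+$ of its non-trivial irreducible subrepresentations.

Evaluation on $\frg$ is an equivariant map $\calA^1(L_j)\to\frg^*$. Its kernel is fixed by $G$, by Lemma \ref{lem: basic}. It therefore maps $\calA^1_+$ isomorphically onto a subrepresentation of $\frg^*$ without fixed vectors, that is, onto the dual of a semisimple ideal $\mathfrak{s}$ of $\frg$. The inverse map is an equivariant $\mathfrak{s}$-valued form $\Theta'$, invariant under $v$, whose restriction to $\frg$ is the projection onto $\mathfrak{s}$.

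As for any connection form, the curvature $d\Theta'+\frac12[\Theta',\Theta']$ is horizontal and transforms by the adjoint representation. But its components are fixed by $G$, by Lemma \ref{lem: basic}. Since $\mathfrak{s}$ has no centre, the curvature vanishes. The construction commutes with complex conjugation, so $\Theta'$ is real for the real form $\frk'=\mathfrak{s}\cap\operatorname{Lie}G(\R)$, which is compact. The form $(\Theta,\Theta')$ with values in $\frk\oplus\frk'$ satisfies (a).

Now decompose $\sigma=\sigma_0+\sigma_+$, with $\sigma_0$ fixed by $G$. Both terms are closed. Contraction with $\xi\in\frg$ preserves $\calA^\bullet(L_j)$, so by Cartan's formula $G$ acts trivially on the cohomology of this complex. Hence $\calA^\bullet_+$ is acyclic, and $\sigma_+=d\langle\lambda',\Theta'\rangle$ for some $\lambda'$. It follows that $\sigma_0$ is exact. By Lemma \ref{lem: fixed}, Fact \ref{fact: descent} and induction, $\sigma_0=d\langle\lambda,\Theta\rangle$. Taking real parts gives (b). If $G$ is solvable then $\mathfrak{s}=0$, which proves the last assertion.
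\end{proof}

\subsection{Non-weakly orthogonal case}\label{subsec: nwo}

We return to Hamiltonian systems, which always have the first integral $H$.

\begin{theorem}\label{theo: main}
Let $X$ be a smooth, geometrically irreducible real variety of dimension $2n$, with an exact symplectic form $\omega$ and a regular function $H$. Let $U\subset X(\R)$ be a non-empty, open, relatively compact semialgebraic set invariant under the Hamiltonian flow.
\begin{enumerate}[(a)]
\item If the generic solution is classical, the system is integrable at almost every point of $U$.
\item If the generic solution is solvable, the generic fibre of the map $f:X\dashrightarrow B$ given by the rational first integrals is isotropic. In particular $\dim B\geq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The restriction of $|\omega^n|$ to $U$ makes $X$ a conservative system. By Fact \ref{fact: fibre}, Lemma \ref{lem: analysis} and Theorem \ref{theo: compact}, almost every point of $U$ lies on a compact connected manifold $M$, open in the real locus of a generic real fibre $Z$, in which every trajectory is Zariski dense. Let $c\in B(\R)$ be the corresponding value of $f$.

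Choose first integrals that are local coordinates on $B$ at $c$. Their polar and critical loci in $X$ are invariant and do not contain $Z$, so they miss $M$. By Ehresmann's theorem, $M$ has an invariant neighbourhood $V\simeq D\times M$, where $D$ is a ball around $c$. It suffices to prove integrability almost everywhere on $V$, and we are free to shrink $D$.

Take $P$ and $M_P$ from Proposition \ref{prop: closure}. A rational primitive of $\omega$ restricts to the generic fibre $Z$, so $\pr^*\omega$ is a real exact invariant form on $P$. By Theorem \ref{theo: forms},
\begin{equation}\label{eq: kirillov}
\pr^*\omega=d\langle\lambda,\Theta\rangle,\qquad d\Theta+\tfrac12[\Theta,\Theta]=0.
\end{equation}
If the generic solution of $X$ is solvable, then so is that of $P$, each of its coordinates being a generic solution of $Z$. Then $\frk=0$, so $\omega|_Z=0$. This proves (b).

For (a), we first let $c$ vary. By Remark \ref{rem: regular}, $\Theta$ is regular and surjective along $M_P$. Fix a basis of $\frk$ with rational structure constants. The data $P\subset X^l$, $\Theta$ and $\lambda$ are defined over a finitely generated subfield $k(b)$ of $\R$ containing $k(c)$. They spread out to an algebraic family over the $k$-variety with generic point $b$. That variety is smooth over $B$ at $b$, so we can restrict the family to a local real analytic section through $b$. Since $M_P$ is compact, we obtain, after shrinking $D$, a manifold
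\[\calM\simeq D\times M_P\]
with a proper surjective submersion $\pr:\calM\to V$ over $D$. On the fibre above $u\in D$ we have a surjective form $\Theta_u$ and an element $\lambda_u\in\frk^*$. They depend analytically on $u$ and satisfy \eqref{eq: kirillov}.

Let $\mathsf{K}$ be a compact connected group with Lie algebra $\frk$, and put $\Gamma=\pi_1(M_P)$. On the universal cover of each fibre, solve $g^{-1}dg=\Theta_u$ with $g=1$ at a base point. This gives monodromy representations $\rho_u:\Gamma\to\mathsf{K}$, analytic in $u$, and $\rho_u$-equivariant submersions
\[J=\Ad_g^*\lambda_u\]
onto the coadjoint orbits $\mathcal{O}_u$ of $\lambda_u$. By \eqref{eq: kirillov}, on each fibre $\pr^*\omega$ is, up to sign, the pullback by $J$ of the Kirillov form of $\mathcal{O}_u$. So $\ker dJ$ is the kernel of $\pr^*\omega$ on that fibre. In particular $J$ is constant along trajectories, and locally constant on the fibres of $\pr$.

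For an integer $e$, consider the polynomials of degree at most $e$ on $\frk^*$ that are invariant under $\rho_u(\Gamma)$. As $\Gamma$ is finitely generated, they form the kernel of a matrix depending analytically on $u$. By Cramer's rule there are such polynomials $R_1(u),\dots,R_s(u)$, analytic in $u\in D$, which span this kernel for almost all $u$. Then
\[F_e=\big(u,R_1(u)(J),\dots,R_s(u)(J)\big)\]
is a well-defined analytic map on $\calM$, constant along trajectories.

We claim that, for some $e$, the form $\pr^*\omega$ vanishes generically on $\ker dF_e$. Since $\Gamma$ is virtually polycyclic, the closure of $\rho_u(\Gamma)$ is a compact virtually solvable group. Its identity component is thus a torus, and its orbits in $\mathcal{O}_u$ are isotropic. For each $u$, the invariant polynomials of some bounded degree separate these orbits. Hence, for some $e$, the form $\pr^*\omega$ vanishes on $\ker dF_e$ on a subset of $\calM$ of positive measure. Where $F_e$ has its generic rank $r$, this says that the wedge of $\pr^*\omega$ with the differentials of any $r$ components of $F_e$ is zero. These equations are analytic, so they hold on all of $\calM$, proving the claim.

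The map $F_e$ is constant on the connected components of the fibres of $\pr$, so it descends to a finite covering of $V$. The symmetric functions of its values, together with $u$, define a proper analytic map $F:V\to D\times\R^{s'}$ whose components are first integrals. Each branch of $F_e$ takes finitely many values on a fibre of $F$, so $\ker dF$ is generically isotropic. We conclude by Lemma \ref{lem: MF}.
\end{proof}

\section{Applications}\label{sec: app}

\subsection{Additional rational first integrals}

Many non-integrability theorems assert that there is no rational first integral besides the energy. The following turns them into theorems about closed forms.

\begin{corollary}\label{cor: second}
In the setting of Theorem \ref{theo: main}, assume that $n\geq2$ and that $\omega=d\alpha$ on $U$ for a smooth form $\alpha$. If the generic solution is classical, there is a rational first integral algebraically independent of $H$.
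\end{corollary}

\begin{proof}
Suppose not. The manifold $M$ of the previous proof is then a compact component of a regular energy level. It lies in $U$, because the Zariski closure of $\partial U$ is invariant and does not contain the generic fibre $Z$.

In the first step of a real analysis of $Z$ the base is a point, so $Q\simeq G$ carries an invariant vector field with a Zariski dense trajectory. Hence $G$ is commutative and $W=Q$. Choose a real translation invariant one-form on $W$ with value $1$ on $v$, and let $\beta$ be its pullback to $Z$. It is closed, and it is regular along $M$ by Remark \ref{rem: regular}. As $v$ spans the kernel of $\omega|_M$, the form
\[\beta\wedge\omega^{n-1}=-d(\beta\wedge\alpha\wedge\omega^{n-2})\]
is a volume form on $M$. This contradicts Stokes' theorem.
\end{proof}

For two degrees of freedom, the conclusion is Liouville integrability with rational first integrals.

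\subsection{The heavy rigid body}

A rigid body turning about a fixed point under gravity obeys the Euler--Poisson equations:
\[
\begin{cases}
m'=m\times A^{-1}m+\gamma\times r\\
\gamma'=\gamma\times A^{-1}m
\end{cases}
\]
where $A$ is the positive definite inertia matrix and $r\in\R^3$ locates the centre of mass. They have three known first integrals: the energy, $|\gamma|^2$ and $m\cdot\gamma$. A fourth rational first integral exists only in the cases of Euler, Lagrange and Kovalevskaya \cite{Hu,Zi}.

\begin{theorem}
The generic solution of the Euler--Poisson equations is classical if and only if $(A,r)$ is in the case of Euler, Lagrange or Kovalevskaya.
\end{theorem}

\begin{proof}
The first two cases are solved by elliptic functions and quadratures, and the third by abelian functions of genus two \cite{Kow}. So their solutions are classical.

Conversely, assume that the generic solution is classical and that $r\neq0$, since $r=0$ is Euler's case. The varieties $|\gamma|^2=c_1$, $m\cdot\gamma=c_2$ with $c_1>0$ are four-dimensional coadjoint orbits of the Euclidean group, and the equations are Hamiltonian on them. A Kirillov form becomes exact on the group, so it is exact by Fact \ref{fact: descent}.

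For $(c_1,c_2)=(1,0)$ the energy has a non-degenerate minimum, where the body hangs at rest. This minimum persists for nearby $(c_1,c_2)$, which we choose algebraically independent over $\mathbb{Q}(A,r)$. The generic solution on this orbit is then classical. A small sublevel set of the energy around the minimum is a ball, so Corollary \ref{cor: second} gives an additional rational first integral on the orbit. As the orbit is generic, the Euler--Poisson equations have a fourth rational first integral.
\end{proof}

\section{Remarks on generalizations}\label{sec: gen}

One might hope to improve Theorem \ref{theo: main} by:
\begin{enumerate}[(a)]
\item removing exactness,
\item removing compactness,
\item obtaining rational first integrals for all classical solutions,
\item allowing, as Painlev\'e did, solutions of arbitrary order one equations.
\end{enumerate}
None of these is possible. The first example is of a kind due to Zehnder \cite{Ze}.

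\begin{example}\label{ex: torus}
On $\mathrm{SO}_2^3\times\mathbb{A}^1$, with angles $\theta_i$ and last coordinate $H$, take
\[\omega=d(\theta_1-\sqrt2\,\theta_3)\wedge d(\theta_2-\sqrt3\,\theta_3)+dH\wedge d\theta_3.\]
All solutions are trigonometric, but each real trajectory is dense in its compact three-dimensional energy level.
\end{example}

\begin{example}\label{ex: erf}
On $\R^4$ take $H=p_1+(q_1q_2+1)p_2$. The generic solution is Liouvillian. Each energy level contains the trajectory with
\[q_1=t,\qquad p_2=e^{-t^2/2},\qquad q_2=e^{t^2/2}\int_0^te^{-s^2/2}ds.\]
These three functions are algebraically independent, so no rational first integral is independent of $H$.
\end{example}

\begin{example}
On $T^*S^1\times S^2$ take $H=I+b(\theta)\cdot m$, where $b$ is an $\R^3$-valued rational function on the circle without real poles. The hypotheses of Theorem \ref{theo: main}(a) hold, because $m$ satisfies a linear system over $\C(e^{it})$. If $b$ has simple non-real poles with small generic residues, the monodromy of this system is Zariski dense in $\mathrm{SO}_3(\C)$. Then no rational first integral is independent of $H$, and the first integral produced by the theorem is transcendental.
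\end{example}

The last example shows that the Hodge-theoretic Lemma \ref{lem: anti} expresses something special to classical functions.

\begin{example}
Let $E$ be the elliptic curve $y^2=x^3-x$, and $O$ its real oval $-1\leq x\leq0$. The forms
\[\gamma=\frac{dx}{y},\qquad \tau=(3x^2+4x-1)\frac{dx}{y}=4\,\frac{x\,dx}{y}+2\,dy\]
are regular and nowhere zero on $O$. The automorphism $(x,y)\mapsto(-x,iy)$ multiplies their classes by $i$ and $-i$, so $\tau$ is antiholomorphic. On $E^4\times\mathbb{A}^2$, with subscripts indicating the factors, take $H=I_1^2+I_2^2$ and
\[\omega=(\gamma_1-\sqrt2\,\gamma_2)\wedge(\tau_3-\sqrt2\,\tau_4)+dI_1\wedge\gamma_2+dI_2\wedge\tau_4.\]
This form is symplectic near $O^4\times\R^2$, where the energy levels are compact. Its first term has a class of type $(1,1)$. Because $E$ has complex multiplication, $H^{1,1}(E^4)$ is spanned by divisors, so $\omega$ is exact.

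Along a trajectory $I_1$ and $I_2$ are constant, and the coordinate in each copy of $E$ satisfies an autonomous equation of order one. However, almost every trajectory is dense in a four-dimensional torus $O^4$. As the phase space has dimension six, the system is integrable at no point of $O^4\times\R^2$.
\end{example}

\end{document}
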